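\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ttr}{\theta_{\triangle}}
\newcommand{\tKt}{\theta_{K_t}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title{A Short Proof of the Triangle Clique Cover Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A triangle clique cover of a graph is a family of cliques such that each
  triangle lies in one of them. Dau, Milenkovic, and Puleo proved that
  among graphs on $n \geq 3$ vertices, the Tur\'an graph $T(n,3)$ is the
  unique one that requires the most cliques in such a cover. We give a
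  short, self-contained proof of this theorem, including the uniqueness.
  The induction step deletes a maximum clique and consists of one
  computation, with no cases for degrees or residues modulo~$3$. The
  argument also finds, in polynomial time, a cover within the extremal
  bound whose cliques have at most seven vertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs in this paper are finite and simple. A \emph{clique} is a set of
pairwise adjacent vertices, and $k_t(G)$ denotes the number of $t$-vertex
cliques in a graph $G$. A family of cliques of $G$ is a \emph{$K_t$ clique
cover} if each $t$-vertex clique of $G$ is contained in a member of the
family, and $\tKt(G)$ is the least size of such a family. When $t=3$ we
speak of a \emph{triangle clique cover} and write $\ttr(G)$.

Let $T(n,t)$ be the \emph{Tur\'an graph}, in which $n$ vertices are split
as evenly as possible into $t$ parts (possibly empty) and two vertices are
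adjacent exactly when they lie in different parts. It has no clique on
$t+1$ vertices, so $\tKt(T(n,t)) = k_t(T(n,t))$. Dau, Milenkovic, and Puleo
proposed that every other graph of the same order is easier to cover.

\begin{conjecture}[Dau--Milenkovic--Puleo~\cite{DMP}]
  \label{conj}
  Let $G$ be a graph on $n \geq t$ vertices. Then
  $\tKt(G) \leq k_t(T(n,t))$, with equality only for $G \cong T(n,t)$.
\end{conjecture}

The case $t=2$ is a theorem of Erd\H{o}s, Goodman, and P\'osa~\cite{EGP},
the case $t=3$ is the main theorem of~\cite{DMP}, and the case $t=4$ is due
to Chen, He, and Xie~\cite{CHX}. For each fixed $t$, Balogh, He, Krueger,
Nguyen, and Wigal~\cite{BHKNW} proved the bound asymptotically, and
Zhang~\cite{Zhang} proved the conjecture for sufficiently large $n$.

Our purpose is to simplify the case $t=3$. The proof in~\cite{DMP} deletes
a vertex of minimum degree and covers the edges in its neighborhood. It
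uses the Erd\H{o}s--Goodman--P\'osa theorem with its equality case, two
minimum-degree variants of a theorem of Lov\'asz~\cite{Lovasz}, and a case
analysis according to the degree and the residue of $n$ modulo $3$.
Earlier, Li, Dau, Puleo, and Milenkovic~\cite{LDPM} sketched a proof of the
same bound for covering edges and triangles together when $n \geq 7$. Their
argument, which they describe as rather involved, deletes a triangle at
each step.

We delete a maximum clique $A$, and cover the triangles that meet $A$ by
$A$ itself and one clique for each remaining vertex and edge. This
construction is not new. Its version for edges is due to
Lov\'asz~\cite{Lovasz}. Chen, He, and Xie use its version for $K_4$ in
\cite[Section~2.2]{CHX}, which is the closest precedent for our proof, and
they use a related cover of triangles in \cite[Section~4.1]{CHX}. Our
contribution is a count that gives the exact bound for all clique numbers
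at once, and a way to read the extremal graph off the cover.

Section~\ref{sec:turan} gives the one estimate we need, a form of Tur\'an's
bound on the number of edges. Section~\ref{sec:upper} proves the theorem
and compares the proof with the argument in~\cite{CHX}.
Section~\ref{sec:alg} records an algorithmic consequence.

\section{A Rounded Version of a Theorem of Tur\'an}
\label{sec:turan}

In this section, we put Tur\'an's bound into the form used later. We
include the classical proof of that bound to keep the paper self-contained.

\begin{theorem}[Tur\'an~\cite{Turan}]
  \label{thm:turan}
  Let $r \geq 1$. If $H$ is an $m$-vertex graph with no clique on more than
  $r$ vertices, then $|E(H)| \leq \frac{r-1}{2r}m^2$.
\end{theorem}
\begin{proof}
  We use induction on $m$, the case $m=0$ being trivial. The bound
  increases with $r$, so we may assume that $H$ has a clique on $r$
  vertices. Every other vertex has at most $r-1$ neighbors in this clique,
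  so
  \[
    |E(H)| \leq \binom{r}{2} + (r-1)(m-r) + \frac{r-1}{2r}(m-r)^2
    = \frac{r-1}{2r}m^2. \qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:edges}
  Let $r \geq 3$, and let $H$ be an $m$-vertex graph with no clique on more
  than $r$ vertices. If $a \leq b \leq c$ are the part sizes of $T(m,3)$,
  then
  \begin{equation}
    \label{eq:edges}
    |E(H)| \leq ab+bc+ca+(r-3)c^2.
  \end{equation}
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:turan} and the inequality $m \leq 3c$,
  \[
    |E(H)| \leq \frac{r-1}{2r}m^2 = \frac{m^2}{3} + (r-3)\frac{m^2}{6r}
    \leq \frac{m^2}{3} + (r-3)c^2.
  \]
  As $|E(H)|$ is an integer, we may replace $m^2/3$ by $\floor{m^2/3}$.
  This equals $ab+bc+ca$, because
  \[
    m^2 - 3(ab+bc+ca)
    = \tfrac12\bigl((a-b)^2+(b-c)^2+(c-a)^2\bigr) \in \{0,1\}. \qedhere
  \]
\end{proof}

\section{The Upper Bound on $\ttr(G)$}
\label{sec:upper}

In this section, we prove the $t=3$ case of Conjecture~\ref{conj}. The
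number $k_3(T(n,3))$ is the product of the three part sizes, and we use it
through the following standard fact.

\begin{observation}
  \label{obs:product}
  If $x,y,z$ are nonnegative integers with sum $n$, then
  $xyz \leq k_3(T(n,3))$. For $n \geq 3$, equality holds only when $x,y,z$
  are the part sizes of $T(n,3)$.
\end{observation}

Indeed, both sides vanish for $n \leq 2$. For $n \geq 3$, a triple with
maximum product is positive, and no two of its entries differ by more than
$1$, since $x \geq y+2$ would give $(x-1)(y+1)z > xyz$.

\begin{theorem}[Dau--Milenkovic--Puleo~\cite{DMP}]
  \label{thm:main}
  Every $n$-vertex graph $G$ satisfies
  \[ \ttr(G) \leq k_3(T(n,3)). \]
  For $n \geq 3$, equality holds if and only if $G \cong T(n,3)$.
\end{theorem}

The condition $n \geq 3$ is implicit in~\cite{DMP}. It is needed because
both graphs on two vertices have $\ttr = 0$.

\begin{proof}
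  We proceed by induction on $n \geq 0$. If $G$ has no triangle, then
  $\ttr(G)=0$ and both assertions are clear. Otherwise, let $A$ be a
  maximum clique, let $r = |A| \geq 3$, and let $H = G-A$. For each set $S$
  that is empty, a single vertex of $H$, or an edge of $H$, define the
  clique
  \[
    Q_S = S \cup \{u \in A \colon u \text{ is adjacent to every vertex of } S\}.
  \]
  A triangle $T$ that meets $A$ is contained in $Q_{T \setminus A}$, and
  all other triangles lie in $H$. Hence
  \begin{equation}
    \label{eq:cover}
    \ttr(G) \leq \ttr(H) + |E(H)| + |V(H)| + 1.
  \end{equation}
  Let $a \leq b \leq c$ be the part sizes of $T(n-r,3)$. Since
  $c \leq b+1$, we have $c^2 < (b+1)(c+1)$. By the induction hypothesis and
  Lemma~\ref{lem:edges},
  \begin{align}
    \ttr(G)
    &\leq abc + \bigl(ab+bc+ca+(r-3)c^2\bigr) + (a+b+c) + 1 \notag\\
    &= (a+1)(b+1)(c+1) + (r-3)c^2 \notag\\
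    &\leq (a+r-2)(b+1)(c+1). \label{eq:count}
  \end{align}
  The three factors in \eqref{eq:count} have sum $n$, so
  $\ttr(G) \leq k_3(T(n,3))$ by Observation~\ref{obs:product}.

  Now suppose that $\ttr(G) = k_3(T(n,3))$, so that all of the inequalities
  above are tight. The last step of \eqref{eq:count} is strict for $r>3$,
  so $r=3$ and $G$ is $K_4$-free. Each $Q_{\{v\}}$ contains a triangle,
  since otherwise we could discard it and \eqref{eq:cover} would be strict.
  Thus every vertex of $H$ has two neighbors in $A$, as does every vertex
  of $A$. In other words, the common neighborhoods of the three pairs in
  $A$ cover $V(G)$. These three sets are independent because $G$ is
  $K_4$-free, so $G$ is tripartite. If its parts have sizes $x,y,z$, then
  \[ k_3(T(n,3)) = \ttr(G) \leq k_3(G) \leq xyz. \]
  By Observation~\ref{obs:product}, the numbers $x,y,z$ are the part sizes
  of $T(n,3)$, and all $xyz$ triples with one vertex in each part are
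  triangles. Therefore $G \cong T(n,3)$. Conversely, a clique of $T(n,3)$
  contains at most one triangle, so $T(n,3)$ attains the bound.
\end{proof}

Chen, He, and Xie \cite[Section~2.2]{CHX} apply the $t=4$ analogue of
\eqref{eq:cover} only where it leaves room to spare. They approximate the
number of copies of $K_4$ in a Tur\'an graph by polynomials, and check the
resulting inequalities separately for $r \geq 11$ and for
$6 \leq r \leq 10$. For $r=4$, where the extremal graph occurs, they quote
Erd\H{o}s's theorem on the maximum number of copies of $K_4$ in a
$K_5$-free graph, together with its equality case. A direct translation to
$t=3$ would likewise quote the $K_4$-free case of Theorem~\ref{thm:main}
and estimate the other cases. The proof above needs neither that result nor
the split. For $r=3$, the bounds on the four terms of \eqref{eq:cover} are
exactly the four homogeneous parts of $(a+1)(b+1)(c+1)$. Each further vertex
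of $A$ costs at most $c^2$ cliques and raises the product by $(b+1)(c+1)$.

\begin{remark}
  The same count does not prove Conjecture~\ref{conj} for $t=4$. The
  analogue of \eqref{eq:cover} has the additional term $k_3(H)$. When $r=5$
  and $H = T(m,5)$, this term is $(\frac{2}{25}+o(1))m^3$, which slightly
  exceeds
  \[ k_4(T(m+5,4)) - k_4(T(m,4)) = \left(\tfrac{5}{64}+o(1)\right)m^3. \]
  Most of~\cite{CHX} is devoted to this case $r=5$.
\end{remark}

\section{Algorithmic Consequences}
\label{sec:alg}

Finding a maximum clique is NP-hard, but the construction never needs more
than five vertices in $A$. This also bounds the size of the cliques in the
cover. For comparison, cliques on at most four vertices do not suffice to
meet the bound of Theorem~\ref{thm:main} for large complete graphs
\cite[Remark~1]{DMP}.

\begin{proposition}
  Given an $n$-vertex graph $G$, one can find in time $O(n^6)$ a triangle
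  clique cover of $G$ with at most $k_3(T(n,3))$ cliques, each having at
  most seven vertices.
\end{proposition}
\begin{proof}
  By exhaustive search, find a largest clique $A$ among those with at most
  five vertices, and let $r=|A|$. If $r \leq 2$, return the empty family.
  Otherwise, return the cliques $Q_S$ together with a recursively computed
  cover of $H = G-A$. Each $Q_S$ has at most $r+2 \leq 7$ vertices, and
  there are $O(n)$ rounds, each taking time $O(n^5)$.

  The count \eqref{eq:count} applies to this cover as long as
  \eqref{eq:edges} holds. If $r \leq 4$, then $A$ is a maximum clique and
  Lemma~\ref{lem:edges} gives \eqref{eq:edges}. If $r=5$, then with
  $m = |V(H)| \leq 3c$ we have $|E(H)| \leq m^2/2 \leq m^2/3 + 2c^2$, and
  \eqref{eq:edges} follows by rounding down as before.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BHKNW}
J.~Balogh, J.~He, R.~A. Krueger, T.~Nguyen, and M.~C. Wigal.
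\newblock Clique covers and decompositions of cliques of graphs.
\newblock \emph{Advances in Combinatorics}, 2026:9. arXiv:2412.05522.

\bibitem{CHX}
Y.~Chen, J.~He, and T.~Xie.
\newblock On the $4$-clique cover number of graphs.
\newblock arXiv:2506.10478, 2025.

\bibitem{DMP}
H.~Dau, O.~Milenkovic, and G.~J. Puleo.
\newblock On the triangle clique cover and $K_t$ clique cover problems.
\newblock \emph{Discrete Mathematics}, 343(1):111627, 2020. arXiv:1709.01590.

\bibitem{EGP}
P.~Erd\H{o}s, A.~W. Goodman, and L.~P\'osa.
\newblock The representation of a graph by set intersections.
\newblock \emph{Canadian Journal of Mathematics}, 18:106--112, 1966.

\bibitem{LDPM}
P.~Li, H.~Dau, G.~Puleo, and O.~Milenkovic.
\newblock Motif clustering and overlapping clustering for social network
analysis.
\newblock arXiv:1612.00895, 2016. Shorter version in \emph{Proc. IEEE
INFOCOM}, 2017.

\bibitem{Lovasz}
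L.~Lov\'asz.
\newblock On covering of graphs.
\newblock In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages
231--236. Academic Press, 1968.

\bibitem{Turan}
P.~Tur\'an.
\newblock On an extremal problem in graph theory (in Hungarian).
\newblock \emph{Matematikai \'es Fizikai Lapok}, 48:436--452, 1941.

\bibitem{Zhang}
W.~Zhang.
\newblock Clique decompositions and covers for large graphs.
\newblock arXiv:2608.25233, 2026.

\end{thebibliography}

\end{document}
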